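\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Fully degenerate Monge--Amp\`ere equations]
{Fully degenerate Monge--Amp\`ere equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Daskalopoulos and Lee on the equation $\det D^2f=f^p$, $0<p<2$, in a strictly convex planar domain: if a super-solution vanishes on an open set, then there is a classical solution whose free boundary is smooth and whose pressure is smooth up to the free boundary. One identity bounds the gradient of the pressure from above and below. One two-point maximum principle, applied repeatedly, then bounds the derivatives of all orders. No regularity theory for degenerate equations is used.
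\end{abstract}

\maketitle

\section{Introduction}

This paper is about non-negative convex solutions of the Dirichlet problem
\begin{equation}\label{MA}
\begin{cases}
\det D^2 f=f^p \quad &\text{in $\Omega$}\\
f=\vp \quad &\text{on $\partial\Omega$,}
\end{cases}
\tag{MA}
\end{equation}
where $\Omega\subset\R^2$ is bounded and strictly convex, $\vp>0$ and $0<p<2$. A solution may be positive, may vanish at one point, or may vanish on a convex set $\Lambda(f)$ with interior. Our concern is the last case, in which the equation degenerates along the free boundary $\Gamma=\partial\Lambda(f)$.

The radial solutions grow like the power $q=3/(2-p)$ of the distance to $\Gamma$. For this reason Daskalopoulos and Lee \cite{DL} work with the \emph{pressure}
\begin{equation}\label{pressure}
g=q^{\frac23}f^{\frac1q},\qquad q=\frac3{2-p}.
\end{equation}
Where $g>0$, the equation for $f$ is equivalent to
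\begin{equation}\label{MAP}
\mathcal P[g]:=g\det D^2g+\te\,(g_2^2g_{11}-2g_1g_2g_{12}+g_1^2g_{22})=1,
\qquad \te=\frac{1+p}{2-p}.
\tag{MAP}
\end{equation}
We give a new proof of their main result, \cite[Theorem 1.1]{DL}, in the following form. Classical solutions and super-solutions are defined in section \ref{sec-concept}.

\begin{thm}\label{thm-main}
Let $\Omega\subset\R^2$ be a bounded strictly convex domain, let $\vp$ be continuous and positive on $\partial\Omega$, and let $0<p<2$. Suppose that \eqref{MA} has a classical super-solution $\psi$ which vanishes on a non-empty open set. Then \eqref{MA} has a convex solution $f$ with $0\le f\le\psi$ and the following properties.
\begin{enumerate}[\upshape (i)]
\item The interface $\Gamma$ is a closed $C^\infty$ curve in $\Omega$ with curvature $\kappa>0$. The pressure $g$ is $C^\infty$ on $\Omega(g)=\{g>0\}$ up to $\Gamma$, and $\te|Dg|^3\kappa=1$ on $\Gamma$.
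\item Locally in $\Omega$, $f$ is of class $C^{k,\alpha}$ with $k=[q]$ and $\alpha=q-k$, or of class $C^{q-1,1}$ if $q$ is an integer. This regularity is optimal.
\item If $\partial\Omega$ is smooth with positive curvature and $\vp$ is smooth, then $g\in C^\infty(\overline{\Omega(g)})$, the regularity in {\upshape (ii)} holds on $\overline\Omega$, and $f$ is a classical solution.
\end{enumerate}
\end{thm}

The hypotheses of (iii) are the standing assumptions of \cite{DL}, with strict convexity of a smooth domain understood, as usual, to mean positive curvature. They are used only at the fixed boundary $\partial\Omega$, where $C^2$ data do not suffice for $C^2$ regularity even when the equation is non-degenerate \cite{W}. Parts (i) and (ii) apply in particular to every $\vp\in C^2(\overline\Omega)$ which is positive on $\partial\Omega$.

The proof in \cite{DL} is by the method of continuity. It needs five maximum principle estimates for first and second derivatives, followed by the H\"older and Schauder theories for degenerate operators of \cite{DL2} and \cite{DH}. The limiting case $p=0$ is the obstacle problem of Savin \cite{S}. Its free boundary was shown to be smooth by G\'alvez, Jim\'enez and Mira \cite{GJM} in the plane, using complex analysis. Huang, Tang and Wang \cite{HTW} proved this in all dimensions, using Pogorelov estimates, a blow-up analysis and weighted $W^{2,p}$ estimates. For $0\le p<n$, Jin, Tu and Xiong \cite{JTX} proved $C^{2,\alpha}$ regularity of the strictly convex part of the free boundary in $\R^n$, by compactness, Pogorelov estimates and perturbation. Solutions with an isolated zero are treated in \cite{JMSTX}.

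Our argument is confined to the plane, but it needs none of these tools. We take the Alexandrov solution of \eqref{MA} and proceed in two steps.

First we show that $c\le|Dg|\le C$ near $\Gamma$. Both bounds come from one identity for the quantity $x\cdot Df-f$. The use of a radial derivative is suggested by \cite{DL}, where the lower bound is obtained from a weighted multiple of $x\cdot Dg$.

Next we use as coordinates the value $s$ of $g$ and the angle $\om$ of $Dg$. The function $V=|Dg|^3$ then solves
\begin{equation}\label{intro-V}
sV_{ss}+(1+3\te)V_s+\big(V^{-4/3}V_\om\big)_\om=3V^{-1/3}.
\end{equation}
These coordinates belong to the classical description of convex level sets by their support functions. The first order relation from which we derive \eqref{intro-V} appears, in the level variable of $f$, in \cite[Section 2]{JMSTX}, and related polar coordinates are used in \cite{HTW}. The key observation is that the degenerate part of \eqref{intro-V} is linear and independent of $\om$, and that only one other variable is present. Thus \eqref{intro-V} can be treated like a parabolic equation in one space variable, by Kruzhkov's method of doubling that variable \cite{K} (see also \cite{AC}). This method needs no continuity of the coefficients. It bounds all the $\om$-derivatives of $V$ in turn, and the $s$-derivatives are then found by integrating an ordinary differential equation.

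The solution is constructed in section \ref{sec-classical}, where we also list the facts that we quote about the Monge--Amp\`ere equation. Section \ref{sec-gradient} contains the gradient estimates and section \ref{sec-smooth} the estimates of higher order. Theorem \ref{thm-main} is deduced in section \ref{sec-proof}.

\smallskip
{\bf Notation:}
\begin{itemize}
\item For $u\ge0$ on $\Omega$ we write $\Omega(u)=\{u>0\}$, $\Lambda(u)=\{u=0\}$ and $\Gamma(u)=\partial\Lambda(u)$.
\item For convex $u$, $\partial u$ is the subdifferential and $Mu(E)=|\partial u(E)|$ is the Monge--Amp\`ere measure.
\item $(f^{ij})$ is the inverse of $D^2f$, and repeated indices are summed.
\item $\beta=1-1/q=(1+p)/3$ and $b=1+3\te>1$.
\item $c$ and $C$ are positive constants, which may depend on the solution.
\end{itemize}

\section{Classical solutions and Alexandrov solutions}\label{sec-classical}

\subsection{The concept of classical solutions}\label{sec-concept}
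We follow \cite{DL}. Let $\nu$ and $\tau$ be the normal and tangential directions to the level curves of $g$. The class $C^2_s(\overline{\Omega(g)})$ consists of the functions $g\in C^2(\Omega(g))$ for which $g$, $g_\nu$, $g_\tau$, $g\,g_{\nu\nu}$, $\sqrt g\,g_{\nu\tau}$ and $g_{\tau\tau}$ extend continuously to $\overline{\Omega(g)}$.

\begin{definition}
Let $f\in C(\overline\Omega)$ be convex and non-negative, with pressure $g\in C^{0,1}(\Omega)\cap C^2_s(\overline{\Omega(g)})$. We call $f$ a classical super-solution of \eqref{MA} if
$$\mathcal P[g]\le1\ \text{ in }\Omega(g),\qquad \te g_\nu^3\kappa\le1\ \text{ on }\Gamma(g),\qquad f\ge\vp\ \text{ on }\partial\Omega,$$
and a classical solution if equality holds in all three.
\end{definition}

A classical super-solution $\psi$ satisfies $\det D^2\psi\le\psi^p$ in $\Omega(\psi)$. Since its pressure is Lipschitz and $q>1$, it also satisfies $D\psi=0$ on $\Lambda(\psi)$. Hence
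\begin{equation}\label{super}
M\psi\le\psi^p\,dx\quad\text{in }\Omega,\qquad \psi\ge\vp\quad\text{on }\partial\Omega.
\end{equation}
Apart from its vanishing on an open set, this is all that we use about $\psi$.

\subsection{Standard facts}
We quote the following results; for (A)--(C) see the books \cite{F} and \cite{G}.

\begin{enumerate}[(A)]
\item For a finite measure $\mu\ge0$ on $\Omega$ and $\vp\in C(\partial\Omega)$, there is exactly one convex $u\in C(\overline\Omega)$ with $Mu=\mu$ and $u=\vp$ on $\partial\Omega$. The measure $Mu$ is weakly continuous under uniform convergence of $u$. If $u,v\in C(\overline\Omega)$ are convex, $Mu\le Mv$ in an open set $D\subset\Omega$, and $u\ge v$ on $\partial D$, then $u\ge v$ in $D$.
\item (Alexandrov, Heinz) A convex function on a disk in $\R^2$ with $Mu\ge\lambda\,dx$, $\lambda>0$, is strictly convex.
\item (Caffarelli \cite{C}) A strictly convex function on a disk whose Monge--Amp\`ere measure has a positive $C^\alpha$ density is locally $C^{2,\alpha}$.
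\item (Trudinger--Wang \cite{TW}) If $\partial\Omega$ is smooth with positive curvature, $\vp$ is smooth, and $\mu$ has a positive density in $C^\alpha(\overline\Omega)$, then the solution in (A) belongs to $C^{2,\alpha}(\overline\Omega)$.
\end{enumerate}

Here $0<\alpha<1$. We also use the Schauder bootstrap \cite[Chapters 6 and 17]{GT}: a positive convex $C^{2,\alpha}$ solution of $\det D^2f=f^p$ is $C^\infty$, both in the interior and up to a smooth boundary carrying smooth Dirichlet data.

\subsection{Existence of a solution}
The next proposition is known (cf. \cite[Section 2]{JTX}). We include a proof for completeness.

\begin{prop}\label{prop-exist}
There is a convex $f\in C(\overline\Omega)$ with $Mf=f^p\,dx$ in $\Omega$, $f=\vp$ on $\partial\Omega$ and $0\le f\le\psi$. Moreover $f\in C^1(\Omega)$, and in $\Omega(f)$ the function $f$ is smooth with $D^2f>0$.
\end{prop}

\begin{proof}
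Set $m=\max\vp$. Let $\underline u$ and $\overline u$ be the solutions in (A) with $\mu=m^p\,dx$ and $\mu=0$. The convex functions lying between them form a convex subset $\mathcal K$ of $C(\overline\Omega)$. It is compact, because its elements are locally uniformly Lipschitz and are pinched at $\partial\Omega$. For $v\in\mathcal K$, let $Tv$ be the solution in (A) with $\mu=(v_+)^p\,dx$. By comparison $T$ maps $\mathcal K$ into itself, and by weak continuity and uniqueness $T$ is continuous. Schauder's theorem gives a fixed point $f$.

On $\{f<0\}$ we have $Mf=0$, so comparison with the zero function shows that this set is empty. On $\{f>\psi\}$ we have $Mf\ge M\psi$ by \eqref{super}, so this set is empty too. In $\Omega(f)$ the density $f^p$ is positive and locally Lipschitz. By (B), (C) and the bootstrap, $f$ is smooth there, with $D^2f>0$.

For the $C^1$ regularity it remains to show that $\partial f(x_0)=\{0\}$ when $x_0\in\Lambda(f)$. Translate so that $x_0=0$, and let
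$$f^*(y)=\max_{x\in\overline\Omega}\,\big(x\cdot y-f(x)\big)\ge0.$$
Since $\vp>0$, for $y$ in a small disk $B_\delta$ the maximum is attained only inside $\Omega$. So for compact $E\subset B_\delta$, the set $\partial f^*(E)$ is a compact subset of $\Omega$, and $E\subset\partial f(\partial f^*(E))$. Hence $|E|\le m^p|\partial f^*(E)|$, and $f^*$ is strictly convex in $B_\delta$ by (B). But $f^*$ vanishes on the convex set $\partial f(0)$, which contains $0$. Therefore $\partial f(0)=\{0\}$.
\end{proof}

From now on $f$ is this solution and $g$ is its pressure. The set $\Lambda=\Lambda(f)$ is compact and convex, and it contains $\Lambda(\psi)$. We choose the origin so that $B_r(0)\subset\Lambda$ for some $r>0$. The tangent plane of $f$ at any point $x$ is non-positive on $B_r(0)$, which gives
\begin{equation}\label{radial}
r\,|Df|\le x\cdot Df-f\le C\,|Df|\qquad\text{in }\Omega.
\end{equation}

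Let $\gamma(x)=\inf\{t>0: x\in t\Lambda\}$. This function is convex and homogeneous of degree one, and $\Lambda=\{\gamma\le1\}$. The compact sets $\{f\le z\}$ decrease to $\Lambda$ as $z\downarrow0$. So we may fix $z_0\in(0,\min\vp)$ such that
\begin{equation}\label{collar}
1<\gamma\le\tfrac54\qquad\text{on }N:=\{0<f\le z_0\}.
\end{equation}
The next two sections are devoted to the following two results.

\begin{thm}[Gradient estimate]\label{thm-grad}
We have $c\le|Dg|\le C$ on $N$.
\end{thm}

\begin{thm}[Higher regularity]\label{thm-smooth}
The interface $\Gamma$ is a smooth closed curve with curvature $\kappa>0$, the pressure is $C^\infty$ on $N\cup\Gamma$, and $\te|Dg|^3\kappa=1$ on $\Gamma$.
\end{thm}

\section{Optimal gradient estimates}\label{sec-gradient}

Both bounds in Theorem \ref{thm-grad} follow from the identity below. The sign of the parameter $\e$ will be chosen so that the extremum under consideration stays away from $\Gamma$.

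\begin{lem}\label{lem-identity}
Let $\e\in\R$, let $\ell$ be an affine function, and set
$$F=f+\e,\qquad P=x\cdot Df-F,\qquad \Phi=\log P-\beta\log F+\beta\log\ell.$$
At any point where $f$, $F$, $P$, $\ell$ are positive and $D\Phi=0$, we have
\begin{equation}\label{identity}
P\,f^{ij}\Phi_{ij}=(1+\beta)\Big(2+\frac{x\cdot D\ell}{\ell}\Big)+p\,(x\cdot Df)\Big(\frac1f-\frac1F\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $\langle\xi,\zeta\rangle=f^{ij}\xi_i\zeta_j$. We have $P_i=f_{ij}x_j$, and differentiating the equation gives $f^{ij}f_{ijk}=pf_k/f$. Hence
$$\langle DP,\xi\rangle=x\cdot\xi\quad\text{for every }\xi,\qquad f^{ij}P_{ij}=2+p\,\frac{x\cdot Df}{f}.$$
Put $A=Df/F$ and $B=D\ell/\ell$. Then
$$f^{ij}\Phi_{ij}=\frac{f^{ij}P_{ij}}P-\frac{2\beta}F-\frac{\langle DP,DP\rangle}{P^2}+\beta\langle A-B,A+B\rangle.$$
The condition $D\Phi=0$ reads $DP/P=\beta(A-B)$. So the last two terms add up to
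$$\Big\langle\frac{DP}P,\,-\beta(A-B)+(A+B)\Big\rangle=\frac{(1-\beta)\,x\cdot A+(1+\beta)\,x\cdot B}P.$$
Multiplying by $P$ and using $P/F=x\cdot A-1$, we find
$$P\,f^{ij}\Phi_{ij}=(1+\beta)(2+x\cdot B)+p\,\frac{x\cdot Df}f+(1-3\beta)\,x\cdot A.$$
Since $1-3\beta=-p$, this is \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-grad}]
We have $|Dg|=q^{-1/3}f^{-\beta}|Df|$. By \eqref{radial} it is therefore enough to show that
\begin{equation}\label{goal}
c\,f^\beta\le x\cdot Df-f\le C\,f^\beta\qquad\text{on }N.
\end{equation}
Note that $x\cdot Df\ge f>0$ on $N$.

\smallskip
\noindent\emph{The upper bound.} Take $\e>0$ and $\ell=1$. Since $f\in C^1(\Omega)$, the function $Q=P/F^\beta$ is continuous on the compact set $\{f\le z_0\}$ and negative on $\Lambda$. It has no positive local maximum in $\{0<f<z_0\}$, because there the right side of \eqref{identity} would be positive. So
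$$Q\le z_0^{-\beta}\max_{\{f=z_0\}}x\cdot Df\qquad\text{on }N.$$
Letting $\e\to0$ gives the upper bound in \eqref{goal}.

\smallskip
\noindent\emph{The lower bound.} Take $-z_0<\e<0$, and let $w=\frac32-\gamma$. By \eqref{collar}, $\frac14\le w<\frac12$ on $N$. Consider
$$Q=P\,(w/F)^\beta\qquad\text{on }\{-\e<f\le z_0\}.$$
Since $P\ge|\e|$, we have $Q\to+\infty$ as $F\downarrow0$. Thus $Q$ attains its minimum at some point $x_0$.

Suppose that $f(x_0)<z_0$. Pick $y\in\partial\gamma(x_0)$. By homogeneity $y\cdot x\le\gamma(x)$ for all $x$, with equality at $x_0$. The affine function $\ell=\frac32-y\cdot x$ therefore satisfies $\ell\ge w$, with equality at $x_0$. It follows that $\Phi\ge\log Q$, with equality at $x_0$, so $\Phi$ has a local minimum at $x_0$. However, at this point
$$\frac{x\cdot D\ell}\ell=-\frac\gamma w<-2\qquad\text{and}\qquad F<f.$$
The right side of \eqref{identity} is then negative, which is a contradiction.

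Hence $f(x_0)=z_0$, and \eqref{radial} gives
$$Q\ge Q(x_0)\ge r\,(4z_0)^{-\beta}\min_{\{f=z_0\}}|Df|>0.$$
This bound does not depend on $\e$. Letting $\e\to0$ gives the lower bound in \eqref{goal}.
\end{proof}

\section{$C^\infty$-Regularity}\label{sec-smooth}

\subsection{A change of coordinates}
Let $s_0=q^{2/3}z_0^{1/q}$, so that $N=\{0<g\le s_0\}$. Set
$$\Sigma=(0,s_0]\times(\R/2\pi\mathbb Z),\qquad e=(\cos\om,\sin\om),\qquad e^\perp=(-\sin\om,\cos\om).$$
On $N$ we have $Df\ne0$ and $D^2f>0$. So each level set $\{g=s\}$, $0<s\le s_0$, is a smooth closed convex curve with positive curvature. Let $X(s,\om)$ be its point with outer normal $e$. Then $X:\Sigma\to N$ is a diffeomorphism, and $h=X\cdot e$ is the support function of $\{g\le s\}$. As usual,
\begin{equation}\label{support}
X=h\,e+h_\om\,e^\perp,\qquad X_\om=\rho\,e^\perp,\qquad \rho:=h+h_{\om\om},
\end{equation}
where $\rho>0$ is the radius of curvature of the level curve. Define
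$$V(s,\om)=|Dg(X(s,\om))|^3,\qquad L=s\,\partial_s^2+b\,\partial_s.$$
The function $V$ is smooth on $\Sigma$, and $c\le V\le C$ by Theorem \ref{thm-grad}. Differentiating $g(X)=s$ in $s$ and using \eqref{support}, we get
\begin{equation}\label{jacobian}
h_s=V^{-1/3},\qquad \det(X_s,X_\om)=h_s\,\rho.
\end{equation}

\begin{lem}\label{lem-eq}
On $\Sigma$ we have
\begin{equation}\label{first}
sV_s+3\te V=3\rho
\end{equation}
and
\begin{equation}\label{second}
LV+V^{-4/3}V_{\om\om}=\tfrac43V^{-7/3}V_\om^2+3V^{-1/3}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pressure}, $f(X)=z(s):=(q^{-2/3}s)^q$. This function satisfies $z'=qz/s$ and $(z')^3=qz^{1+p}$. We have $Df(X)=R\,e$ with $R=z'/h_s$. The Jacobian of the map $(s,\om)\mapsto R\,e$ is $RR_s$. By the chain rule and \eqref{jacobian}, it also equals $z^ph_s\rho$. Hence
$$(R^3)_s=3z^pz'\rho=3q\,z^{1+p}\,\frac\rho s.$$
On the other hand $R^3=qz^{1+p}V$, and $z^{1+p}$ is a constant multiple of $s^{3\te}$. So
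$$(R^3)_s=q\,z^{1+p}\Big(V_s+\frac{3\te}sV\Big),$$
and \eqref{first} follows. Differentiating \eqref{first} in $s$ gives $LV=3(h_s+h_{s\om\om})$. Since $h_s=V^{-1/3}$, this is \eqref{second}.
\end{proof}

\subsection{Tangential derivatives}
The next lemma adapts Kruzhkov's argument \cite{K}. It requires no regularity of the coefficient $a$ and no boundary condition at $s=0$.

\begin{lem}\label{lem-two}
Let $v\in C^2(\Sigma)$ be bounded. Suppose that
\begin{equation}\label{ineq}
|Lv+a\,v_{\om\om}|\le C_0\,(1+v_\om^2)\qquad\text{on }\Sigma,
\end{equation}
where $C_0>0$ is a constant and $a$ is a function with $a\ge\lambda>0$. Then $v_\om$ is bounded on $\Sigma$.
\end{lem}

\begin{proof}
Regard $v$ as a periodic function of $\om\in\R$. Fix $m>\sup v-\inf v$, set $\mu=3C_0/\lambda$, and let
$$\eta(d)=\frac1\mu\log(1+Kd),\qquad 0\le d\le d_0,$$
where $d_0$ is defined by $\eta(d_0)=m$. Then $\eta''=-\mu(\eta')^2$ and $\eta'\ge(K/\mu)\,e^{-\mu m}$. We fix $K$ so large that
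\begin{equation}\label{steep}
\eta'\ge1+\max_\om|v_\om(s_0,\om)|\qquad\text{on }[0,d_0].
\end{equation}
For $\e>0$ consider
$$Z(s,\om_1,\om_2)=v(s,\om_1)-v(s,\om_2)-\eta(\om_1-\om_2)-\e s^{1-b}$$
on the set where $0<s\le s_0$ and $0\le\om_1-\om_2\le d_0$. We claim that $Z\le0$.

Suppose not. The function $Z$ is unchanged when $2\pi$ is added to both angles, and it tends to $-\infty$ uniformly as $s\to0$, because $b>1$. So it attains a positive maximum. Now $Z<0$ when $\om_1-\om_2$ equals $0$ or $d_0$, and also when $s=s_0$, by \eqref{steep}. The maximum is therefore attained at an interior point $(s,\om_1,\om_2)$.

Write $P_i=(s,\om_i)$, and evaluate $\eta'$ and $\eta''$ at $\om_1-\om_2$. The conditions for a maximum in $\om_1$ and in $\om_2$ give
$$v_\om(P_1)=v_\om(P_2)=\eta',\qquad v_{\om\om}(P_1)\le\eta'',\qquad -v_{\om\om}(P_2)\le\eta''.$$
Since $Ls^{1-b}=0$, the conditions in $s$ give
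$$Lv(P_1)-Lv(P_2)=sZ_{ss}+bZ_s\le0.$$
Using \eqref{ineq} at both points, together with $\eta'\ge1$, we obtain
\begin{align*}
-4C_0(\eta')^2&\le(Lv+a\,v_{\om\om})(P_1)-(Lv+a\,v_{\om\om})(P_2)\\
&\le\big(a(P_1)+a(P_2)\big)\,\eta''\le-2\lambda\mu\,(\eta')^2=-6C_0(\eta')^2.
\end{align*}
This contradiction proves the claim.

Letting $\e\to0$, we find $v(s,\om+d)-v(s,\om)\le\eta(d)\le Kd/\mu$ for $0\le d\le d_0$. Thus $v_\om\le K/\mu$. The same argument applies to $-v$.
\end{proof}

\begin{lem}\label{lem-tan}
For every $k\ge0$, the function $V_k:=\partial_\om^kV$ is bounded on $\Sigma$.
\end{lem}

\begin{proof}
The case $k=0$ is Theorem \ref{thm-grad}. Assume that $V_0,\dots,V_k$ are bounded, and differentiate \eqref{second} $k$ times in $\om$. Since $L$ commutes with $\partial_\om$, we get
$$LV_k+V^{-4/3}(V_k)_{\om\om}=G_k.$$
Here $G_k$ is a finite sum of constant multiples of terms
$$V^{-\sigma}\,V_{j_1}\cdots V_{j_n},\qquad \sigma>0,\quad n\ge0,\quad 1\le j_i\le k+1,\quad j_1+\dots+j_n\le k+2.$$
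The factor $V_{k+1}$ occurs at most twice in each term. All the other factors are bounded, because $V\ge c$. Hence $|G_k|\le C(1+V_{k+1}^2)$. Since $V\le C$, Lemma \ref{lem-two} applies to $v=V_k$ with $a=V^{-4/3}$, and it shows that $V_{k+1}$ is bounded.
\end{proof}

\subsection{Normal derivatives}

\begin{lem}\label{lem-normal}
The functions $V$ and $h$ extend smoothly to $\overline\Sigma=[0,s_0]\times(\R/2\pi\mathbb Z)$.
\end{lem}

\begin{proof}
Equation \eqref{second} can be written as
$$(s^bV_s)_s=s^{b-1}G,\qquad G:=3\,(1+\partial_\om^2)\,V^{-1/3},$$
and $G$ is bounded by Lemma \ref{lem-tan}. For fixed $\om$ we integrate in $s$ and find
\begin{equation}\label{ode}
V_s(s,\om)=\int_0^1t^{b-1}\,G(ts,\om)\,dt.
\end{equation}
The constant of integration is zero: otherwise it would add to $V_s$ a multiple of the non-integrable function $s^{-b}$, and $V$ would be unbounded.

Suppose that $\partial_s^i\partial_\om^kV$ is bounded for all $i\le j$ and all $k$. Then the same is true of $G$. Differentiating \eqref{ode} under the integral sign, we see that $\partial_s^{j+1}\partial_\om^kV$ is bounded for all $k$. The case $j=0$ of the hypothesis is Lemma \ref{lem-tan}, so by induction all derivatives of $V$ are bounded on $\Sigma$. Thus $V$ is smooth and positive on $\overline\Sigma$. So
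$$h(s,\om)=h(s_0,\om)-\int_s^{s_0}V(t,\om)^{-1/3}\,dt$$
is smooth on $\overline\Sigma$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
By Lemma \ref{lem-normal} and \eqref{support}, $X$ and $\rho$ are smooth on $\overline\Sigma$. The sets $\{g\le s\}$ decrease to $\Lambda$, so $h(0,\cdot)$ is the support function of $\Lambda$. Setting $s=0$ in \eqref{first} gives
$$h+h_{\om\om}=\rho=\te V>0\qquad\text{at }s=0.$$
Therefore $\Gamma$ is a smooth closed curve, parametrized bijectively by $X(0,\cdot)$, with curvature $\kappa=1/(\te V)$.

The map $X:\overline\Sigma\to N\cup\Gamma$ is thus a smooth bijection. Its Jacobian $V^{-1/3}\rho$ is positive up to $s=0$, so it is a diffeomorphism. The pressure is the first component of $X^{-1}$, and hence it is smooth on $N\cup\Gamma$. Finally, $V=|Dg|^3$ holds up to $\Gamma$ by continuity, which gives $\te|Dg|^3\kappa=1$ on $\Gamma$.
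\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (i) follows from Proposition \ref{prop-exist} and Theorem \ref{thm-smooth}.

For (ii), extend $g|_{\Omega(g)}$ across $\Gamma$ to a smooth function $\tilde g$. Since $D\tilde g\ne0$ on $\Gamma$, the function $\tilde g$ is a smooth coordinate near $\Gamma$, and $f=(q^{-2/3}\tilde g_+)^q$ there. So across $\Gamma$ the function $f$ has exactly the regularity of $t\mapsto t_+^q$, which is the regularity stated. Away from $\Gamma$ it is smooth.

For (iii) it remains to show that $f$ is smooth up to $\partial\Omega$, where the equation is not degenerate. Extend $\vp$ smoothly to $\overline\Omega$, and let $d$ be a smooth uniformly convex function with $d=0$ on $\partial\Omega$. For large $K$, the function $\vp+Kd$ is convex and its Hessian determinant exceeds $\max f^p$. By (A) we have $f\ge\vp+Kd$, and so
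$$f(y)-f(x)\le C|x-y|\qquad\text{for }x\in\Omega,\ y\in\partial\Omega.$$
If $Df(x)\ne0$, take $y$ on the ray from $x$ in the direction $Df(x)$. Convexity then gives $|Df(x)|\le C$. Thus $f$ is Lipschitz on $\overline\Omega$.

To apply (D) we modify $f$ near $\Lambda$. Let $u=\delta(2+|x|^2)$, with $\delta>0$ so small that $u+\delta<\min_{\partial\Omega}\vp$ on $\overline\Omega$. Let $\chi$ be a smooth convex function on $\R$ with $\chi(t)=t_+$ for $|t|\ge\delta$, and put
$$\hat f=u+\chi(f-u).$$
Then $\hat f=u$ near $\Lambda$ and $\hat f=f$ near $\partial\Omega$, so $\hat f$ is smooth in $\Omega$. In $\Omega(f)$ we have
$$D^2\hat f\ge\chi'\,D^2f+(1-\chi')\,D^2u>0,$$
because $0\le\chi'\le1$. So $\hat f$ is convex, and $\det D^2\hat f$ is smooth and positive in $\Omega$. Near $\partial\Omega$ this determinant equals $f^p$, hence it is positive and Lipschitz on $\overline\Omega$. By (D), $\hat f\in C^{2,\alpha}(\overline\Omega)$. The bootstrap now shows that $f$, and with it $g$, is $C^\infty$ up to $\partial\Omega$.

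We conclude that $g\in C^\infty(\overline{\Omega(g)})$ and that (ii) holds on $\overline\Omega$. Moreover $Dg\ne0$ on $\overline{\Omega(g)}$, by Theorem \ref{thm-grad} and the convexity of $f$. Hence $g\in C^{0,1}(\Omega)\cap C^2_s(\overline{\Omega(g)})$. It satisfies \eqref{MAP} in $\Omega(g)$ and $\te g_\nu^3\kappa=1$ on $\Gamma$, so $f$ is a classical solution of \eqref{MA}.
\end{proof}

\begin{thebibliography}{JMSTX}

\bibitem[AC]{AC} B. Andrews and J. Clutterbuck, \emph{Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations 246 (2009), 4268--4283.

\bibitem[C]{C} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.

\bibitem[DH]{DH} P. Daskalopoulos and R. Hamilton, \emph{The free boundary in the Gauss curvature flow with flat sides}, J. Reine Angew. Math. 510 (1999), 187--227.

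\bibitem[DL]{DL} P. Daskalopoulos and K. Lee, \emph{Fully degenerate Monge--Amp\`ere equations}, J. Differential Equations 253 (2012), 1556--1591; arXiv:1205.5934.

\bibitem[DL2]{DL2} P. Daskalopoulos and K. Lee, \emph{H\"older regularity of solutions of degenerate elliptic and parabolic equations}, J. Funct. Anal. 201 (2003), 341--379.

\bibitem[F]{F} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem[GJM]{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, \emph{A classification of isolated singularities of elliptic Monge--Amp\`ere equations in dimension two}, Comm. Pure Appl. Math. 68 (2015); arXiv:1210.5362.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[G]{G} C. E. Guti\'errez, \emph{The Monge--Amp\`ere Equation}, 2nd ed., Birkh\"auser, 2016.

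\bibitem[HTW]{HTW} G. Huang, L. Tang and X.-J. Wang, \emph{Regularity of free boundary for the Monge--Amp\`ere obstacle problem}, Duke Math. J. 173 (2024); arXiv:2111.10575.

\bibitem[JMSTX]{JMSTX} T. Jin, C. Mooney, A. Sen, X. Tu and J. Xiong, \emph{Monotonicity, regularity and classification for the Monge--Amp\`ere obstacle problem}, arXiv:2611.29855.

\bibitem[JTX]{JTX} T. Jin, X. Tu and J. Xiong, \emph{Regularity and classification of the free boundary for a Monge--Amp\`ere obstacle problem}, arXiv:2504.21253.

\bibitem[K]{K} S. N. Kruzhkov, \emph{Nonlinear parabolic equations in two independent variables}, Trans. Moscow Math. Soc. 16 (1967), 355--373.

\bibitem[S]{S} O. Savin, \emph{The obstacle problem for Monge--Amp\`ere equation}, Calc. Var. Partial Differential Equations 22 (2005), 303--320.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge--Amp\`ere and affine maximal surface equations}, Ann. of Math. 167 (2008), 993--1028.

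\bibitem[W]{W} X.-J. Wang, \emph{Regularity for Monge--Amp\`ere equation near the boundary}, Analysis 16 (1996), 101--107.

\end{thebibliography}

\end{document}
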